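\documentclass[a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\s}{\mathbf s}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On commutator length in general linear groups over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Commutator length, division rings, abelianization, Bruhat decomposition, quasimorphisms}

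\begin{abstract}
C.~Kineider and E.~Rogozinnikov related framed $\GL_2(A)$-local systems on a surface to $A^\times$-local systems on a ramified covering, for a non-commutative ring $A$. We use this idea to compare commutators in $\GL_n(D)$ with commutators in $D^\times$, where $D$ is a division ring. For $\tau\neq1$, the matrix $\diag(\tau,1,\dots,1)$ is a product of $d$ commutators if and only if $\tau$ is a product of $(d-1)n^2+n$ commutators. If $D$ is a non-commutative division algebra and $D^\times$ has commutator width $c$, the largest commutator length of a non-central element of $[\GL_n(D),\GL_n(D)]$ is exactly $1+\lceil (c-n)/n^2\rceil$. This closes the gap between P.~Gvozdevsky's bounds, which are of order $c/8n^2$ and $c/n$. We also determine the quasimorphisms of $\GL_n(D)$, and show that non-commutative universal lattices have an infinite-dimensional space of homogeneous quasimorphisms.
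\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Over a field, every matrix of determinant one is a commutator of two invertible matrices, except in $\GL_2(\mathbb F_2)$ \cite{Th}. Over a non-commutative division ring $D$, the derived subgroup of $\GL_n(D)$ is the group $E_n(D)$ generated by elementary matrices, which is the kernel of the Dieudonn\'e determinant \cite{Di}. An element of the derived subgroup of $D^\times$ need not be a commutator, so one asks how the number of commutators needed in $\GL_n(D)$ depends on the number needed in $D^\times$.

This problem was studied by V.~Kursov (see the account in \cite{Gv}), by E.~Egorchenkova and N.~Gordeev \cite{EG}, and by P.~Gvozdevsky \cite{Gv}. Suppose that $D$ is a division algebra and that $c$ commutators suffice in $D^\times$. By \cite{EG}, $c$ commutators suffice for the non-central elements of $E_n(D)$, and Gvozdevsky lowered this number to $\lceil c/n\rceil$. In the other direction, he showed that if $\diag(\tau,1,\dots,1)$ is a product of $d$ commutators, then $\tau$ is a product of at most $d(8n^2-13n+8)-2n^2+3n-1$ commutators. These are the best estimates known to us. They differ by a factor of order $n$. Even for a single commutator, they leave a gap between the sufficient condition $c\le n$ and the necessary condition $c\le 6n^2-10n+7$.

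In this paper we find the exact answer. A product of $d$ commutators is the boundary holonomy of a local system on a surface of genus $d$. Partial abelianization, in the sense of C.~Kineider and E.~Rogozinnikov \cite{KR}, replaces this local system by a $D^\times$-local system on a ramified covering. The genus of the covering then counts commutators in $D^\times$.

Here are the precise statements. Throughout, $n\ge2$ and $[x,y]=xyx^{-1}y^{-1}$. The \emph{commutator length} $\cl_G(g)$ of $g\in[G,G]$ is the least number of commutators of elements of $G$ with product $g$. Its supremum over $[G,G]$ is the \emph{commutator width} of $G$. We write
\[
\delta(\tau)=\diag(\tau,1,\dots,1),\qquad f_n(c)=1+\left\lceil\frac{c-n}{n^2}\right\rceil,\qquad f_n(\infty)=\infty .
\]

\begin{teo}\label{thm:main}
Let $D$ be any division ring, let $\tau\in D^\times\setminus\{1\}$ and $d\ge1$. Then $\delta(\tau)$ is a product of $d$ commutators in $\GL_n(D)$ if and only if $\tau$ is a product of $(d-1)n^2+n$ commutators in $D^\times$. Thus, if $\tau\in[D^\times,D^\times]$,
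\[
\cl_{\GL_n(D)}(\delta(\tau))=f_n\bigl(\cl_{D^\times}(\tau)\bigr).
\]
\end{teo}

Over a division algebra, these matrices are the longest non-central elements:

\begin{teo}\label{thm:width}
Let $D$ be a non-commutative division ring and let $c\le\infty$ be the commutator width of $D^\times$.
\begin{enumerate}
\item Suppose that $D$ is algebraic over its center, for instance finite-dimensional. Then the supremum of $\cl_{\GL_n(D)}$ over the non-central elements of $E_n(D)$ equals $f_n(c)$. In particular, all these elements are commutators in $\GL_n(D)$ if and only if $c\le n$.
\item For arbitrary $D$, the commutator width of $\GL_n(D)$ is $f_n(c)$ or $f_n(c)+1$.
\end{enumerate}
\end{teo}

There are finite-dimensional division algebras with $c$ as large as one wishes (Remark~\ref{rem:example}). We do not decide between the two values in (2), and we do not treat the variant in which the entries of the commutators must lie in $E_n(D)$.

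The factor $n^2$ also governs the stable commutator length $\scl_G(g)=\lim_k \cl_G(g^k)/k$. Denote by $Q(G)$ the vector space of homogeneous quasimorphisms on $G$.

\begin{teo}\label{thm:scl}
\begin{enumerate}
\item For every division ring $D$, the map $\delta$ induces an isomorphism $Q(\GL_n(D))\to Q(D^\times)$, and $\scl_{\GL_n(D)}(\delta(\tau))=\scl_{D^\times}(\tau)/n^2$ for $\tau\in[D^\times,D^\times]$.
\item If $\Gamma$ is a bi-orderable group and $n\ge3$, then $\scl_{\GL_n(\Z\Gamma)}(\delta(\tau))=\scl_\Gamma(\tau)/n^2$ for $\tau\in[\Gamma,\Gamma]$.
\end{enumerate}
\end{teo}

The groups $E_n(\Z\langle \xi_1,\dots,\xi_r\rangle)$, $n\ge3$, over free associative rings are called \emph{non-commutative universal lattices}. They have property~(T) \cite{EJ}. For a Euclidean ring $A$ and $n\geq 6$, M.~Mimura proved that $Q(\SL_n(A))=0$, answering in this range a question of M.~Ab\'ert and N.~Monod \cite{Mi}. Free rings behave in the opposite way:

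\begin{cor}\label{cor:lattice}
For $n\ge3$ and $r\ge2$, the space $Q\bigl(E_n(\Z\langle \xi_1,\dots,\xi_r\rangle)\bigr)$ is infinite-dimensional.
\end{cor}

A linear lower bound such as Gvozdevsky's is enough to show that stable commutator length can be positive in these situations. The exact values need Theorem~\ref{thm:main}.

Abelianization goes back to D.~Gaiotto, G.~W.~Moore and A.~Neitzke \cite{GMN}. Non-commutative versions for local systems in general position are given in \cite{KR} in rank two and by A.~Goncharov and M.~Kontsevich \cite{GK} in every rank. For $n=2$, the number $(d-1)n^2+n=4d-2$ is the genus of the covering that \cite{KR} attaches to a once-punctured surface of genus $d$. To allow local systems that are not in general position we use Bruhat cells, as A.~Mellit does for complex character varieties \cite{Me}. The sharp constant comes from choosing the framing in a special position, which lowers the genus of the covering, and from showing that the resulting covering still produces a matrix in the required conjugacy class.

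\subsection*{Structure of the paper}
Section~\ref{sec:data} sets up monomial matrices and the ramified coverings they describe. Section~\ref{sec:ab} contains the non-abelianization and abelianization procedures and the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:width} we pass to arbitrary matrices and prove Theorem~\ref{thm:width}. Section~\ref{sec:scl} deals with stable commutator length and quasimorphisms.

\section{Algebraic and topological data}\label{sec:data}

In this section, $A$ is an associative ring with $1\ne0$. Matrices act on the left on the right $A$-module $A^n$ of columns, whose standard basis is $e_1,\dots,e_n$.

\subsection{Monomial matrices and cells}

Let $U$ and $U^-$ be the groups of upper and lower unitriangular matrices. For $i\neq j$, let $t_{ij}(a)=1+aE_{ij}$, where the $E_{ij}$ are the matrix units. Let $N\cong A^\times\wr S_n$ be the group of monomial matrices with non-zero entries in $A^\times$. We say that $m\in N$ \emph{lies over} $w\in S_n$ if $me_j\in e_{w(j)}A^\times$ for all $j$. In that case $mt_{ij}(a)m^{-1}$ has the form $t_{w(i)w(j)}(a')$.

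We write $s_i=(i\ \,i+1)$, and $\ell(m)=\ell(w)$ for the number of inversions of $w$. Two permutations will be used repeatedly: the reversal $w_0$, of length $\binom n2$, and the cycle $\sigma=s_1\cdots s_{n-1}$, of length $n-1$, which sends $j$ to $j+1$ for $j<n$.

\begin{df}
The \emph{cell} of $m\in N$ is $\C(m)=UmU$.
\end{df}

We have $\C(m)^{-1}=\C(m^{-1})$. If $z\in N$ is diagonal, then $z\,\C(m)=\C(zm)$ and $\C(m)z=\C(mz)$. When $A$ is a division ring, $\GL_n(A)$ is the disjoint union of the cells (Bruhat normal form, see \cite[\S19]{Dr}).

\begin{df}
For $i\ne j$ and $a\in A^\times$, the \emph{half-turn} $r_{ij}(a)\in N$ sends $e_j$ to $e_ia$ and $e_i$ to $-e_ja^{-1}$, and fixes the other basis vectors. For a sequence $\s=(\rho_1,\dots,\rho_k)$ of transpositions, $\R(\s)$ is the set of products $r_1\cdots r_k$ where $r_j$ is a half-turn over $\rho_j$.
\end{df}

The inverse of a half-turn is a half-turn. If $m$ lies over $w$, conjugation by $m$ maps the half-turns over $\rho$ bijectively onto those over $w\rho w^{-1}$. Hence $m\R(\s)m^{-1}=\R(w\s w^{-1})$. Multiplying $2\times2$ matrices gives, for $a\in A^\times$,
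\begin{equation}\label{eq:triangle}
t_{ij}(a)=t_{ji}(a^{-1})\,r_{ij}(a)\,t_{ji}(a^{-1}).
\end{equation}
This is a matrix form of the relation among three pairwise transverse $A$-lines that allows the abelianized local system of \cite{KR} to extend over a branch point, see \cite[Lemma~4.1]{KR}.

\subsection{Ramified covering}

\begin{df}
A tuple $(z_1,\dots,z_n)$ of elements of $A^\times$ has \emph{genus at most $\gamma$} if there are conjugates $z_i'$ of the $z_i$ such that $z_1'\cdots z_n'$ is a product of $\gamma$ commutators in $A^\times$.
\end{df}

This condition does not depend on the order of the entries, and it is preserved when all entries are inverted. It holds if and only if the compact connected oriented surface of genus $\gamma$ with $n$ boundary circles carries an $A^\times$-local system with boundary holonomies conjugate to the $z_i$.

Fix $d\geq1$, permutations $\bar x_1,\bar y_1,\dots,\bar x_d,\bar y_d\in S_n$ and transpositions $\s=(\rho_1,\dots,\rho_k)$ such that $\rho_1\cdots\rho_k\prod_i[\bar x_i,\bar y_i]=1$. For a diagonal matrix $z=\diag(z_1,\dots,z_n)\in N$, consider the equation
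\begin{equation}\label{eq:mono}
z=R\,[x_1,y_1]\cdots[x_d,y_d],\qquad R\in\R(\s),\quad x_i\in N\text{ over }\bar x_i,\quad y_i\in N\text{ over }\bar y_i .
\end{equation}

\begin{prop}\label{prop:cover}
Put $\gamma=1+n(d-1)+k/2$.
\begin{enumerate}
\item If \eqref{eq:mono} has a solution for $z=\delta(\tau)$, then $\tau$ is a product of at most $\gamma$ commutators in $A^\times$.
\item If the $\bar x_i$, $\bar y_i$ and $\rho_j$ generate a transitive group and $(z_1,\dots,z_n)$ has genus at most $\gamma$, then \eqref{eq:mono} has a solution.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be a compact oriented surface of genus $d$ with $k+1$ boundary circles. Choose free generators $\alpha_i,\beta_i,\zeta_1,\dots,\zeta_k$ of $\pi_1(S)$ such that the boundary circles are represented by the $\zeta_j$ and by $\zeta=\zeta_1\cdots\zeta_k\prod_i[\alpha_i,\beta_i]$. The given permutations define a homomorphism $\pi_1(S)\to S_n$, hence a covering $\Sigma\to S$ of degree $n$.

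Lifts of this homomorphism to $N$, up to conjugation by diagonal matrices, correspond to $A^\times$-local systems on $\Sigma$. Indeed, after trivializing the local system at the $n$ points above the base point, the entries of the matrix of a loop are the parallel transports along its $n$ lifts.

Above $\zeta$ there are $n$ boundary circles, whose holonomies are the diagonal entries of the image of $\zeta$. Above $\zeta_j$ there are $n-2$ circles of degree one and one circle of degree two. The image of $\zeta_j$ is a half-turn exactly when the holonomy is $1$ on the former and $-1$ on the latter.

Fill all boundary circles with disks. A component of $\Sigma$ of degree $n'$ with $k'$ circles of degree two becomes a ramified covering with $k'$ simple ramification points. By the Riemann--Hurwitz formula its genus is
\[
\gamma'=1+n'(d-1)+k'/2\le\gamma .
\]
In particular $k'$ is even, so the central holonomies $-1$ cancel in the surface relation of each component.

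For (1), take the component containing the first sheet. Its remaining boundary holonomies are $\tau,1,\dots,1$, so $\tau$ is a product of $\gamma'$ commutators. For (2), the surface $\Sigma$ is connected of genus $\gamma$, so it carries a local system with holonomies conjugate to the $z_i$ above $\zeta$ and with the prescribed holonomies $\pm1$ elsewhere. After conjugation by a diagonal matrix, the corresponding homomorphism sends $\zeta$ to $z$.
\end{proof}

\subsection{Companion matrices}

\begin{lem}\label{lem:companion}
Let $x\in N$ lie over $\sigma$. Every $X\in\C(x)$ is conjugate to $xq$ for some $q\in U$ that differs from the identity only in the last column.
\end{lem}

\begin{proof}
For $j<n$ write $xe_j=e_{j+1}\lambda_j$. Then $Xe_j\equiv e_{j+1}\lambda_j$ modulo $e_1A+\dots+e_jA$. So the vectors $v_1=e_1$ and $v_{j+1}=Xv_j\lambda_j^{-1}$ are the columns of a matrix $u\in U$, and $u^{-1}Xu$ has the same first $n-1$ columns as $x$. Thus $q=x^{-1}u^{-1}Xu$ differs from the identity only in the last column. Moreover $qu_2=x^{-1}u_1x$ for some $u_1,u_2\in U$. The diagonal entries of the right-hand side are equal to $1$, so $q_{nn}=1$.
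\end{proof}

\section{Partial abelianization of products of commutators}\label{sec:ab}

\subsection{Products of cells}

The following rule is classical over fields. We check it in the generality we need.

\begin{lem}\label{lem:step}
Let $m\in N$ lie over $w$ and let $m'\in N$ lie over $s_i$.
\begin{enumerate}
\item If $\ell(ws_i)>\ell(w)$, then $\C(m)\C(m')=\C(mm')$.
\item Otherwise $\C(m)\C(m')$ contains $\C(mm')$, and it contains $\C(rmm')$ for every half-turn $r$ over $ws_iw^{-1}$. If $A$ is a division ring, it is the union of these cells.
\end{enumerate}
\end{lem}

\begin{proof}
Every element of $U$ has the form $t_{i,i+1}(a)u$, where $u\in U$ has zero $(i,i+1)$ entry, and then $m'^{-1}um'\in U$. Hence
\[
\C(m)\C(m')=\bigcup_{a\in A}U\,m\,t_{i,i+1}(a)\,m'\,U .
\]
In the first case $w(i)<w(i+1)$, so $mt_{i,i+1}(a)m^{-1}\in U$ for all $a$.

In the second case, $a=0$ gives $\C(mm')$. For $a\in A^\times$ we apply \eqref{eq:triangle}. Both $mt_{i+1,i}(a^{-1})m^{-1}$ and $m'^{-1}t_{i+1,i}(a^{-1})m'$ belong to $U$. So the term indexed by $a$ is $\C(rmm')$ with $r=mr_{i,i+1}(a)m^{-1}$. As $a$ runs over $A^\times$, $r$ runs over all half-turns over $ws_iw^{-1}$.
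\end{proof}

A matrix $m\in N$ of length $l\ge1$ is a product of $l$ monomial matrices lying over the letters of a reduced word. By part (1), $\C(m)$ is the product of their cells. We call this a \emph{reduced factorization} of $m$.

\begin{lem}\label{lem:comm}
Let $d\geq0$ and $x_i,y_i\in N$. Every element of $\prod_{i=1}^d\C(x_i)\C(y_i)\C(x_i^{-1})\C(y_i^{-1})$ has the form $hu$, where $h$ is a product of $d$ commutators in $\GL_n(A)$ and $u\in U$.
\end{lem}

\begin{proof}
Given $u_1,\dots,u_4\in U$, put $v_1=u_4^{-1}u_1^{-1}$, $v_2=u_3^{-1}v_1$ and $v_3=v_2^{-1}u_2$. Then
\[
u_1\,x\,u_2\,y\,u_3\,x^{-1}u_4\,y^{-1}=[\,u_1xv_2,\ v_3yv_1\,]\;v_3 .
\]
The factor $v_3$ is absorbed by the next cell, and we conclude by induction on $d$.
\end{proof}

\subsection{Non-abelianization}

In this subsection $A$ is an arbitrary ring.

\begin{prop}\label{prop:lift}
Let $m_1,\dots,m_p\in N$ have positive length, and suppose that $m_a$ lies over $w_0$. There is a sequence $\s$ of $\sum_{j\ne a}\ell(m_j)$ transpositions, depending only on $a$ and on the permutations under the $m_j$, such that for every $R\in\R(\s)$ the matrix $Rm_1\cdots m_p$ lies over $w_0$ and belongs to $\C(m_1)\cdots\C(m_p)$.

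If $a=1$ and $m_2$ lies over $w_0$, then $\s$ contains $s_1,\dots,s_{n-1}$.
\end{prop}

\begin{proof}
Using reduced factorizations, we may assume that every $m_j$ with $j\ne a$ lies over some $s_i$. We start from $m_a$ and multiply by the other factors one at a time, first those on the right and then those on the left.

Let $\mu\in N$ lie over $w_0$ and $m'\in N$ over $s_i$. By Lemma~\ref{lem:step}(2), $r\mu m'\in\C(\mu)\C(m')$ for every half-turn $r$ over $w_0s_iw_0=s_{n-i}$. Taking inverses in this statement, we also get $rm'\mu\in\C(m')\C(\mu)$ for every half-turn $r$ over $s_i$. Both new matrices lie over $w_0$, so the process can continue.

Suppose that $\mu=R\mu_0$, where $\mu_0$ is the product of the factors used so far and $R$ is an arbitrary element of $\R(\s')$. A step on the right replaces $\s'$ by $(s_{n-i},\s')$. A step on the left replaces it by $(s_i,s_i\s's_i)$, because $rm'R\mu_0=r(m'Rm'^{-1})m'\mu_0$. This constructs $\s$. The last assertion holds because a reduced word for $w_0$ contains every $s_i$.
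\end{proof}

\begin{prop}\label{prop:upper}
Let $d\ge1$ and let $\tau$ be a product of $(d-1)n^2+n$ commutators in $A^\times$. There is a column $v\in A^{n-1}$ such that
\[
\begin{pmatrix}\tau&0\\ v&1_{n-1}\end{pmatrix}
\]
is a product of $d$ commutators in $\GL_n(A)$. If $\tau-1$ is invertible, the same is true of $\delta(\tau)$.
\end{prop}

\begin{proof}
Let $\bar x_d=\sigma$, and let all other $\bar x_i$ and all $\bar y_i$ be equal to $w_0$. Apply Proposition~\ref{prop:lift} to the sequence
\begin{equation}\label{eq:word}
x_1,\ y_1,\ x_1^{-1},\ y_1^{-1},\ \dots,\ x_{d-1}^{-1},\ y_{d-1}^{-1},\ x_d,\ y_d,\ x_d^{-1}
\end{equation}
of monomial matrices over these permutations, with $y_d$ as distinguished term. We obtain a sequence $\s$ of
\begin{equation}\label{eq:k}
k=4(d-1)\binom n2+2(n-1)
\end{equation}
transpositions, which does not depend on the entries of the $x_i$ and $y_i$. For $R\in\R(\s)$, the product of $R$ with the terms of \eqref{eq:word} lies over $w_0=\bar y_d$. So the permutations satisfy the relation required in Proposition~\ref{prop:cover}. They generate a transitive group because $\sigma$ is an $n$-cycle, and
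\begin{equation}\label{eq:gamma}
1+n(d-1)+k/2=(d-1)n^2+n .
\end{equation}
Hence \eqref{eq:mono} has a solution for $z=\delta(\tau)$. We fix one and write $x=x_d$, $y=y_d$.

By Proposition~\ref{prop:lift}, $zy$ belongs to the product of the cells of \eqref{eq:word}. By Lemma~\ref{lem:comm},
\[
zy=h\,X\,y\,X_1^{-1},
\]
where $X,X_1\in\C(x)$ and $h$ is a product of $d-1$ commutators. Equivalently,
\[
yX_1y^{-1}=(z^{-1}hz)\,(z^{-1}X).
\]
By Lemma~\ref{lem:companion}, $X_1$ is conjugate to $K=xq$ and $z^{-1}X$ is conjugate to $K'=z^{-1}xq'$, where $q,q'\in U$ differ from the identity only in the last column. Conjugating the last equation gives $YKY^{-1}=h'K'$ for some $Y\in\GL_n(A)$ and some conjugate $h'$ of $h$. Therefore
\[
[K,Y]\,h'=KK'^{-1}=(xqq'^{-1}x^{-1})\,z .
\]
Since $\sigma(n)=1$, the matrix $xqq'^{-1}x^{-1}$ is a product of matrices $t_{j1}(\cdot)$. So the right-hand side has the required form.

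If $\tau-1$ is invertible, this matrix is the conjugate of $\delta(\tau)$ by $\left(\begin{smallmatrix}1&0\\ b&1\end{smallmatrix}\right)$ with $b=v(\tau-1)^{-1}$.
\end{proof}

\subsection{Partial abelianization}

Now $A=D$ is a division ring. For $g\in\GL_n(D)$, let $m(g)$ be the unique element of $N$ with $g\in\C(m(g))$, and put $\ell(g)=\ell(m(g))$.

\begin{prop}\label{prop:ab}
Let $g_1,\dots,g_p\in\GL_n(D)$ and $1\le a\le p$. Then
\[
m(g_1\cdots g_p)=R\,m(g_1)\cdots m(g_p),
\]
where $R$ is a product of at most $\sum_{j\ne a}\ell(g_j)$ half-turns.
\end{prop}

\begin{proof}
We first show that $m(gg')=R\,m(g)m(g')$ with at most $\ell(g')$ half-turns. This is clear if $\ell(g')=0$. Otherwise, apply Lemma~\ref{lem:step} successively to the terms of a reduced factorization of $m(g')$. Each term contributes at most one half-turn.

Half-turns are stable under inversion and under conjugation by $N$. Applying the above to $g'^{-1}g^{-1}$ therefore gives the same formula with at most $\ell(g)$ half-turns. Now start from $g_a$, multiply by the other factors one at a time, and move the half-turns to the left by conjugation.
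\end{proof}

\begin{lem}\label{lem:hess}
Let $X\in\GL_n(D)$. There is a basis of $D^n$ starting with $e_1$ in which the matrix of $X$ has length at most $n-1$.
\end{lem}

\begin{proof}
Put $v_1=e_1$. If $Xv_j$ is not in the span of $v_1,\dots,v_j$, let $v_{j+1}=Xv_j$. Otherwise let $v_{j+1}$ be any vector outside this span. In the resulting basis, the entries $X_{ij}$ vanish for $i>j+1$.

Clear the subdiagonal by operations on rows $1,2$, then on rows $2,3$, and so on. This gives $X=b_1\cdots b_{n-1}b$, where $b$ is upper triangular and $b_i$ differs from the identity only in the $2\times2$ block with indices $i,i+1$. Thus $m(b_i)$ lies over $1$ or $s_i$. By Lemma~\ref{lem:step}, right multiplication by $b_i$ changes the permutation $w$ of a cell into $w$ or $ws_i$. Hence $\ell(X)\le n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One implication is Proposition~\ref{prop:upper}. Conversely, suppose that $g=\delta(\tau)=\prod_{i=1}^d[X_i,Y_i]$. Rewrite all matrices in the basis given by Lemma~\ref{lem:hess} for $X_d$, so that $\ell(X_d)\le n-1$. The image of $g-1$ is spanned by the first basis vector. So in the new basis $g$ is upper triangular with diagonal $z=\delta(\tau)$.

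Put $x_i=m(X_i)$ and $y_i=m(Y_i)$. Then $m(gY_d)=zy_d$. We apply Proposition~\ref{prop:ab} to
\[
gY_d=[X_1,Y_1]\cdots[X_{d-1},Y_{d-1}]\;X_dY_dX_d^{-1},
\]
with $Y_d$ as distinguished factor. The factors $X_d^{\pm1}$ have length at most $n-1$, and the $4(d-1)$ factors before them have length at most $\binom n2$. We obtain $z=R\prod_i[x_i,y_i]$, where the number of half-turns in $R$ is at most the number \eqref{eq:k}. By Proposition~\ref{prop:cover}(1) and \eqref{eq:gamma}, $\tau$ is a product of $(d-1)n^2+n$ commutators.
\end{proof}

\begin{rem}
In the language of \cite{KR}, the flag preserved by $g$ is a framing at the puncture, and the $4d-2$ multiplications above are the triangles of an ideal triangulation. A triangle in general position carries $\binom n2$ branch points. Lemma~\ref{lem:hess} chooses the framing so that the two triangles adjacent to one edge carry at most $n-1$ each.
\end{rem}

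\section{Commutator width of general linear groups}\label{sec:width}

If $g\in U^-zU$ with $z\in N$ diagonal, we say that $g$ has \emph{Gauss diagonal} $z$.

\subsection{Gauss diagonals of products of commutators}

\begin{prop}\label{prop:gauss}
Let $A$ be any ring and $d\ge1$. If $(z_1,\dots,z_n)$ has genus at most $dn^2-n+1$, then some product of $d$ commutators in $\GL_n(A)$ has Gauss diagonal $z=\diag(z_1,\dots,z_n)$.
\end{prop}

\begin{proof}
Let $\omega$ be the permutation matrix of $w_0$, and let all $\bar x_i$ and $\bar y_i$ be equal to $w_0$. Apply Proposition~\ref{prop:lift} with $a=1$ to
\[
\omega,\ x_1,\ y_1,\ x_1^{-1},\ y_1^{-1},\ \dots,\ x_d,\ y_d,\ x_d^{-1},\ y_d^{-1}.
\]
We obtain a sequence $\s$ of $k=4d\binom n2$ transpositions with product $1$ that contains every $s_i$. The same is true of $w_0\s w_0$. Since $1+n(d-1)+k/2=dn^2-n+1$, Proposition~\ref{prop:cover}(2) gives a solution of $z=R'\prod_i[x_i,y_i]$ with $R'\in\R(w_0\s w_0)$.

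Then $\omega z=R\,\omega\prod_i[x_i,y_i]$ with $R=\omega R'\omega^{-1}\in\R(\s)$. By Proposition~\ref{prop:lift} and Lemma~\ref{lem:comm}, $\omega z=u\omega hu'$, where $u,u'\in U$ and $h$ is a product of $d$ commutators. So $h=(\omega^{-1}u^{-1}\omega)\,z\,u'^{-1}\in U^-zU$.
\end{proof}

\subsection{Gauss diagonals in a conjugacy class}

Over a field, the Gauss diagonal of a conjugate of a non-scalar matrix can be prescribed subject only to the determinant condition \cite{So}. A version over division algebras is proved in \cite{EG}. To count commutators exactly, we need the product of the diagonal entries to be a fixed element of $D^\times$, and not only a fixed class modulo commutators.

\begin{prop}\label{prop:prescribe}
Let $D$ be a division ring and let $g\in\GL_n(D)$ be non-central. There is $\nu\in D^\times$ such that, for every diagonal matrix $z$ with $z_n\cdots z_1=\nu$, some conjugate of $g$ has Gauss diagonal $z$.
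\end{prop}

\begin{proof}
We prove in addition that the conjugate can be written $Lzu$ with $u\in U$ and $L\in U^-$, where the last row of $L$ differs from that of the identity.

\emph{Cyclic matrices.} Put
\[
\kappa_n=r_{21}(1)\,r_{32}(1)\cdots r_{n,n-1}(1),\qquad L_n=t_{21}(1)\,t_{32}(1)\cdots t_{n,n-1}(1),
\]
and $\kappa_1=1$. The matrix $\kappa_n$ sends $e_j$ to $e_{j+1}$ for $j<n$, and $e_n$ to $(-1)^{n-1}e_1$. By \eqref{eq:triangle} and Lemma~\ref{lem:step}(1), $L_n\in\C(\kappa_n)$. Write $\kappa_n(\nu)=\kappa_n\diag(1,\dots,1,\nu)$.

Suppose that $g\in\C(\kappa_n(\nu))$ and $z_n\cdots z_1=\nu$. In the basis $(e_jz_{j-1}\cdots z_1)_j$, the matrix of $\kappa_nz$ is $\kappa_n(\nu)$. So a diagonal matrix conjugates $g$ into $\C(\kappa_nz)=UL_nzU$, and a further conjugation brings it into $L_nzU$. This proves the assertion for such $g$.

If a matrix of size $j\geq 1$ has a cyclic vector $v$, then in the basis formed by $v$ and its first $j-1$ iterates it belongs to $\C(\kappa_j(\nu))$ for some $\nu$.

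\emph{The general case.} Since $g$ is not central, there is a vector $v$ such that $v$ and $gv$ are independent. Take the cyclic subspace generated by $v$, then a cyclic subspace of the quotient, and so on. This makes $g$ block upper triangular with cyclic diagonal blocks, the first of size at least $2$. We argue by induction on the number of blocks, the case of one block being settled. Write
\[
g=\begin{pmatrix}g_1&P\\0&g_2\end{pmatrix},
\]
where $g_2\in\C(\kappa_j(\nu_2))$ is the last block and $g_1$ has size $p=n-j\ge2$. Let $\nu_1$ be the element attached to $g_1$ by the induction hypothesis, and put $\nu=\nu_2\nu_1$.

Given $z$ with $z_n\cdots z_1=\nu$, let $\xi=\nu_1(z_{p-1}\cdots z_1)^{-1}$, so that $z_n\cdots z_p=\nu_2\xi$. After a conjugation we may assume that
\[
g_1=L\diag(z_1,\dots,z_{p-1},\xi)\,u,
\]
with $L$ and $u$ as in the induction hypothesis. The last row $\lambda$ of $L^{-1}$ is independent of the row $e_p^t$, and $\lambda g_1=\xi e_p^t$.

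Conjugation by $\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)$ preserves $g_1$ and $g_2$, and it replaces $\lambda P$ by $\lambda P+\lambda Bg_2-\xi e_p^tB$. We can choose $B$ with $e_p^tB=0$ and $\lambda B$ arbitrary. So we may assume that $\lambda P=e_j^t$. The upper left block of $g$ of size $p-1$ has Gauss diagonal $\diag(z_1,\dots,z_{p-1})$, and its Schur complement in $g$ is now
\[
T=\begin{pmatrix}\xi&e_j^t\\0&g_2\end{pmatrix}.
\]
Moving the first basis vector to the end conjugates $T$ to
\[
\diag(g_2,1)\;t_{j+1,j}(1)\;\diag(1,\dots,1,\xi),
\]
which belongs to $\C(\kappa_{j+1}(\nu_2\xi))$ by \eqref{eq:triangle} and Lemma~\ref{lem:step}(1). By the cyclic case, $WTW^{-1}\in L_{j+1}\diag(z_p,\dots,z_n)U$ for some $W$.

Conjugating $g$ by $\diag(1_{p-1},W)$ preserves the upper left block and replaces $T$ by $WTW^{-1}$. The result has Gauss diagonal $z$. The lower right block of its lower unitriangular factor is $L_{j+1}$, so the last row of this factor is non-trivial.
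\end{proof}

\subsection{Division algebras}

In this subsection, $D$ is non-commutative and algebraic over its center $F$. The field $F$ is infinite by Jacobson's theorem \cite[\S13]{La}. The next lemma is the usual way of obtaining commutators from a Gauss decomposition, compare \cite{So,EG,Gv}.

\begin{lem}\label{lem:handle}
If $g\in\GL_n(D)$ has Gauss diagonal $\diag([a_1,b_1],\dots,[a_n,b_n])$, then $g$ is a commutator.
\end{lem}

\begin{proof}
Suppose that $a,b\in D$ have coprime minimal polynomials over $F$. Then $v\mapsto av-vb$ is a bijection of $D$, since it is the difference of two commuting $F$-linear operators annihilated by coprime polynomials. Consequently, a triangular matrix whose diagonal entries have pairwise coprime minimal polynomials is conjugate to its diagonal: the other entries can be removed one diagonal at a time.

As $F$ is infinite, we can multiply the $a_i$ by elements of $F^\times$ so that their minimal polynomials become pairwise coprime. This does not change $[a_i,b_i]$. Now $g=XY$, where $X$ is lower triangular with diagonal $(a_i)$ and $Y$ is upper triangular with diagonal $(b_ia_i^{-1}b_i^{-1})$. Both $X$ and $Y^{-1}$ are conjugate to $\diag(a_1,\dots,a_n)$. So $Y=WX^{-1}W^{-1}$ for some $W$, and $g=[X,W]$.
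\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}(1)]
The lower bound follows from Theorem~\ref{thm:main}, since $\delta(\tau)$ is not central for $\tau\ne1$. For the upper bound, assume $c<\infty$ and put $d=f_n(c)$, so that $c\le(d-1)n^2+n$.

Let $g\in E_n(D)$ be non-central, and let $\nu$ be given by Proposition~\ref{prop:prescribe}. The class of $\nu$ modulo commutators is the Dieudonn\'e determinant of $g$. Hence
\[
\nu=k_n\cdots k_1\,\nu',
\]
where the $k_i$ are commutators and $\nu'$ is a product of $(d-1)n^2$ commutators. If $d=1$, we take $z_i=k_i$ and apply Lemma~\ref{lem:handle}.

Suppose that $d\ge2$. Write $\nu'=[a_n,b_n]\cdots[a_2,b_2]\,\eta$, where $\eta$ is a product of $\gamma=(d-1)n^2-n+1$ commutators. Put $a_1=(a_n\cdots a_2)^{-1}\nu'$. Moving the factors $a_i$ to the left in $[a_n,b_n]\cdots[a_2,b_2]$ shows that $a_1$ is a product of conjugates of $a_n^{-1},\dots,a_2^{-1}$, followed by $\eta$. Hence $(a_1,\dots,a_n)$ has genus at most $\gamma$, and so does $(a_1^{-1},\dots,a_n^{-1})$. By Proposition~\ref{prop:gauss}, some product $h$ of $d-1$ commutators has Gauss diagonal $\diag(a_1^{-1},\dots,a_n^{-1})$.

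Now put
\[
k_i'=(a_n\cdots a_{i+1})^{-1}k_i\,(a_n\cdots a_{i+1}),\qquad z_i=k_i'a_i .
\]
Then $z_n\cdots z_1=k_n\cdots k_1a_n\cdots a_1=\nu$. After a conjugation we may therefore assume that $g=Lzu$ with $L\in U^-$ and $u\in U$. The matrix
\[
g\cdot u^{-1}hu=Lzhu
\]
has Gauss diagonal $\diag(k_1',\dots,k_n')$, so it is a commutator by Lemma~\ref{lem:handle}. Thus $g$ is a product of $d$ commutators.
\end{proof}

\begin{rem}\label{rem:example}
Here are finite-dimensional division algebras with large $c$. Let $G=(\Z/2)^r$, with basis $\sigma_1,\dots,\sigma_r$. It acts on the rational function field $M=\Q(u_{i,\theta}: 1\le i\le r,\ \theta\in G)$ by translating the second index. The skew Laurent polynomial ring $M[x_1^{\pm1},\dots,x_r^{\pm1}]$, in which the commuting variables $x_i$ act by the $\sigma_i$, is a domain that is finite over its center. Its ring of fractions $D$ is a finite-dimensional division algebra.

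Taking the lexicographic leading term, and then the orders of its coefficient along the $u_{i,\theta}$, gives a homomorphism $D^\times\to\Z[G]^r\rtimes G$. It sends $\tau=\prod_i[x_i,u_{i,1}]$ to $(\sigma_1-1,\dots,\sigma_r-1)$. Suppose that $\tau$ is a product of $l$ commutators, and let $G_0\subset G$ be generated by the images of their $2l$ entries. Then the image of $\tau$ vanishes in $\Z[G/G_0]^r$, which forces $G_0=G$. Hence $c\ge\cl_{D^\times}(\tau)\ge r/2$.
\end{rem}

\subsection{Arbitrary division rings}

The use of companion matrices in the next proof is modelled on \cite{VW}.

\begin{prop}\label{prop:rankone}
Let $D$ be any division ring. Every $g\in\GL_n(D)$ is the product of a matrix $g'$ with $\operatorname{rank}(g'-1)\le1$ and a commutator.
\end{prop}

\begin{proof}
The statement is invariant under conjugation. We may assume that $g=Lzu$ with $L\in U^-$, $z$ diagonal and $u\in U$: this is clear for central $g$, and follows from Proposition~\ref{prop:prescribe} otherwise.

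Write $g=XY$ with $X=Lz\kappa_n^{-1}$ and $Y=\kappa_nu$. The vector $e_n$ is cyclic for $X$. The vector $e_1$ is cyclic for $Y$, so $Y^{n-1}e_1$ is cyclic for $Y^{-1}$. Hence $X$ and $Y^{-1}$ are conjugate to companion matrices $K'$ and $K$, which differ only in the last column. So $g$ is conjugate to
\[
K'\,WK^{-1}W^{-1}=(K'K^{-1})\,[K,W]
\]
for some $W$, and $K'K^{-1}-1$ has rank at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}(2)]
The lower bound again follows from Theorem~\ref{thm:main}. Let $g\in E_n(D)$. The matrix $g'$ of Proposition~\ref{prop:rankone} also belongs to $E_n(D)$. It is conjugate either to $t_{12}(1)$ or to $\delta(\tau)$ with $\tau\in[D^\times,D^\times]$.

In the first case $g'$ is a commutator, because $[\delta(a),t_{12}(b)]=t_{12}((a-1)b)$. In the second case it is a product of $f_n(c)$ commutators by Theorem~\ref{thm:main}. Since $f_n(c)\geq1$, the matrix $g$ is a product of $f_n(c)+1$ commutators in both cases.
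\end{proof}

\section{Stable commutator length and quasimorphisms}\label{sec:scl}

A \emph{quasimorphism} on a group $G$ is a function $\varphi\colon G\to\mathbb R$ whose \emph{defect} $\sup|\varphi(gh)-\varphi(g)-\varphi(h)|$ is finite. It is \emph{homogeneous} if $\varphi(g^k)=k\varphi(g)$ for all $k\in\Z$. We use the following facts from \cite[Chapter~2]{Ca}. For every quasimorphism, $g\mapsto\lim_k\varphi(g^k)/k$ is a homogeneous quasimorphism. A homogeneous quasimorphism is invariant under conjugation and additive on commuting elements. It is zero if it is bounded, and it is a homomorphism if it vanishes on $[G,G]$.

\subsection{Division rings}

\begin{proof}[Proof of Theorem~\ref{thm:scl}(1)]
By Theorem~\ref{thm:main}, $\cl_{\GL_n(D)}(\delta(\tau^k))$ and $\cl_{D^\times}(\tau^k)/n^2$ differ by at most $2$. This gives the formula for $\scl$.

Let $\varphi\in Q(D^\times)$ have defect $\Delta$. For $m\in N$, let $\Phi_0(m)$ be the sum of the values of $\varphi$ on the non-zero entries of $m$. Then $\Phi_0$ is a quasimorphism on $N$ of defect at most $n\Delta$. It vanishes on half-turns, since $\varphi(-a^{-1})=-\varphi(a)$. By Proposition~\ref{prop:ab}, the function $g\mapsto\Phi_0(m(g))$ is a quasimorphism on $\GL_n(D)$ of defect at most $\bigl(\binom n2+1\bigr)n\Delta$. Its homogenization takes the value $\varphi(\tau)$ on $\delta(\tau)$. So the restriction map is surjective.

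Suppose that $\Phi\in Q(\GL_n(D))$ vanishes on $\delta(D^\times)$. It also vanishes on elementary matrices, as they are conjugate to their inverses. By Gaussian elimination, every element of $\GL_n(D)$ is the product of a bounded number of elementary matrices and one matrix $\delta(\tau)$. So $\Phi$ is bounded, hence zero.
\end{proof}

\subsection{Group rings and free rings}

Let $\Gamma$ be a bi-ordered group. The ring $\Z\Gamma$ embeds in the Malcev--Neumann division ring $D=\Q(\!(\Gamma)\!)$ of series with well-ordered support \cite[\S14]{La}. Taking the least element of the support defines a homomorphism $D^\times\to\Gamma$ that is the identity on $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:scl}(2)]
Homomorphisms do not increase $\scl$. By part (1),
\[
\scl_{\GL_n(\Z\Gamma)}(\delta(\tau))\ \ge\ \scl_{D^\times}(\tau)/n^2\ \ge\ \scl_\Gamma(\tau)/n^2 .
\]
Conversely, apply Proposition~\ref{prop:upper} to $\tau^k$ and $A=\Z\Gamma$. The matrix it provides differs from $\delta(\tau^k)$ by a product of $n-1$ elementary matrices, each of which is a commutator because $n\geq 3$. Hence
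\[
\cl_{\GL_n(\Z\Gamma)}(\delta(\tau^k))\le \cl_\Gamma(\tau^k)/n^2+n+1 .
\]
We divide by $k$ and pass to the limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
Let $\Gamma$ be the free group on $a,b$. It is bi-orderable, and $Q(\Gamma)$ is infinite-dimensional (R.~Brooks, see \cite[\S2.3]{Ca}). Consider the linear map
\[
Q(\Gamma)\longrightarrow Q(D^\times)\cong Q(\GL_{6n}(D))\longrightarrow Q(E_{6n}(\Z\Gamma)).
\]
By Whitehead's lemma, $\delta(\tau)\in E_{6n}(\Z\Gamma)$ for $\tau\in[\Gamma,\Gamma]$. So an element of the kernel vanishes on $[\Gamma,\Gamma]$ and is a homomorphism. The kernel thus has dimension at most $2$, and $Q(E_{6n}(\Z\Gamma))$ is infinite-dimensional.

It remains to show that $E_n(\Z\langle\xi_1,\dots,\xi_r\rangle)$ maps onto $E_{6n}(\Z\Gamma)$. Let $(a_1,\dots,a_4)=(a,a^{-1},b,b^{-1})$, and consider in $M_6(\Z\Gamma)$ the matrices
\[
X=\sum_{i=1}^5E_{i+1,i},\qquad Y=E_{16}+\sum_{j=1}^4a_jE_{j+1,j+1}.
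\]
We have $YX^5Y=E_{16}$ and $X^{i-1}E_{16}X^{6-j}=E_{ij}$. Hence $X$ and $Y$ generate the ring $M_6(\Z\Gamma)$, which is therefore a quotient of $\Z\langle\xi_1,\dots,\xi_r\rangle$.

Finally, $E_n(M_6(\Z\Gamma))=E_{6n}(\Z\Gamma)$. Indeed, an elementary matrix with both indices in the same block is a commutator of two elementary matrices with indices in different blocks.
\end{proof}

\begin{thebibliography}{GMN}

\bibitem[Ca]{Ca} D.~Calegari, \emph{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

\bibitem[Di]{Di} J.~Dieudonn\'e, Les d\'eterminants sur un corps non commutatif, \emph{Bull. Soc. Math. France} 71 (1943), 27--45.

\bibitem[Dr]{Dr} P.~K.~Draxl, \emph{Skew fields}, London Math. Soc. Lecture Note Series 81, Cambridge University Press, 1983.

\bibitem[EG]{EG} E.~A.~Egorchenkova and N.~L.~Gordeev, Products of commutators on a general linear group over a division algebra, \emph{J. Math. Sci.} 243 (2019), 561--572.

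\bibitem[EJ]{EJ} M.~Ershov and A.~Jaikin-Zapirain, Property (T) for noncommutative universal lattices, \emph{Invent. Math.} 179 (2010), 303--347.

\bibitem[GMN]{GMN} D.~Gaiotto, G.~W.~Moore and A.~Neitzke, Spectral networks, \emph{Ann. Henri Poincar\'e} 14 (2013), 1643--1731.

\bibitem[GK]{GK} A.~Goncharov and M.~Kontsevich, Spectral description of non-commutative local systems on surfaces and non-commutative cluster varieties, arXiv:2108.04168.

\bibitem[Gv]{Gv} P.~Gvozdevsky, Commutator lengths in general linear group over a skew-field, arXiv:2008.11773.

\bibitem[KR]{KR} C.~Kineider and E.~Rogozinnikov, On partial abelianization of framed local systems, arXiv:2212.08393.

\bibitem[La]{La} T.~Y.~Lam, \emph{A first course in noncommutative rings}, 2nd ed., Graduate Texts in Mathematics 131, Springer, 2001.

\bibitem[Me]{Me} A.~Mellit, Cell decompositions of character varieties, arXiv:1905.10685.

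\bibitem[Mi]{Mi} M.~Mimura, On quasi-homomorphisms and commutators in the special linear group over a Euclidean ring, \emph{Int. Math. Res. Not.} (2010), 3519--3529.

\bibitem[So]{So} A.~R.~Sourour, A factorization theorem for matrices, \emph{Linear and Multilinear Algebra} 19 (1986), 141--147.

\bibitem[Th]{Th} R.~C.~Thompson, Commutators in the special and general linear groups, \emph{Trans. Amer. Math. Soc.} 101 (1961), 16--33.

\bibitem[VW]{VW} L.~N.~Vaserstein and E.~Wheland, Commutators and companion matrices over rings of stable rank 1, \emph{Linear Algebra Appl.} 142 (1990), 263--277.

\end{thebibliography}

\end{document}
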